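\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\characteristic}{char}
\DeclareMathOperator{\order}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\support}{Supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tT}{\widetilde T}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}

\title{\bf On the order of determinacy for matrices of power series in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

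\begin{abstract}
Let $A$ be a matrix of formal power series of order $o\ge 1$ over a field $K$, considered up to coordinate changes and, possibly, multiplication by invertible matrices on one or both sides. Greuel and Pham showed that $A$ is $(2k-o+2)$-determined if the maximal ideal times the tangent image of $A$ contains all matrices of order at least $k+2$. We prove that in characteristic $p$ the same hypothesis gives the bound $k+1+\lfloor (k+1-o)/(p-1)\rfloor$, and $k+1+\lfloor (k-o)/(p-1)\rfloor$ if $K$ is separably closed and $k\ge o$. Both bounds are attained in every characteristic $p$: for all $k\ge1$ if $o=1$, and for all large $k$ if $o$ is arbitrary.

Conversely, we show that a finitely determined matrix satisfies the hypothesis for some $k$, for each of the groups and over every field. For the one-sided groups over finite fields this was open. Over infinite fields we bound $k$ linearly in the order of determinacy.
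\end{abstract}

\section{Overview}

We fix a field $K$ with algebraic closure $\bar K$, the ring $R=K[[x_1,\ldots,x_s]]$ with maximal ideal $\m$, and the $R$-module $M=M_{m,n}$ of $m\times n$ matrices over $R$. The letter $G$ stands for any of the four groups
\[
\mathcal R=Aut_K(R),\qquad \mathcal G_l=GL(m,R)\rtimes\mathcal R,\qquad
\mathcal G_r=GL(n,R)^{op}\rtimes\mathcal R,
\]
\[
\mathcal G_{lr}=\big(GL(m,R)\times GL(n,R)^{op}\big)\rtimes\mathcal R,
\]
where $(U,V,\phi)$ sends $A$ to $U\phi(A)V$. A matrix $A$ is {\it $G$ $d$-determined} if $A+\m^{d+1}M\subset GA$. It is {\it finitely $G$-determined} if such a $d$ exists, and the least one is its {\it order of determinacy}. We write $\order(A)$ for the least order of an entry of $A$.

Greuel and Pham \cite{GP18} attached to $A$ its {\it tangent image} $\tT_A(GA)\subset M$, whose definition is recalled in Section \ref{sec:exp}. It is contained in the tangent space $T_A(GA)$ to the orbit and may be smaller if $\characteristic(K)>0$. Their main theorem \cite[Theorem 3.2]{GP18} says that a matrix $A\in\m M$ of order $o$ with
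\begin{equation}\label{main}
\m^{k+2}M\subset \m\cdot\tT_A(GA)
\end{equation}
is $G$ $(2k-o+2)$-determined. For a single power series this is due to Boubakri, Greuel and Markwig \cite{BGM12}.

Boix, Greuel and Kerner \cite{BGK22} extended this bound to a large class of group actions. They also showed that \eqref{main} gives $(k+1)$-determinacy in characteristic $0$, and that a bound valid in all characteristics cannot be much smaller than $2k-o+2$. For map germs, i.e.\ for $n=1$, Kerner \cite{Ke21} used truncated exponential and logarithm maps to compare orbits and tangent images of the filtered groups when the characteristic is large for the given germ. In particular, the bound $k+1$ remains true for a power series in characteristic $p\ge k+3-o$; see also the survey \cite[Section 1]{Gr26}. For one series in one variable over an algebraically closed field, the order of right determinacy was computed by Nguyen \cite{Ng14}.

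\vskip 7pt
We ask for the best bound in a given characteristic. The upper estimate is proved in Section~\ref{sec:bound} (Theorem \ref{thm:bound}).

\vskip 7pt
\noindent{\bf Theorem A.} {\it Let $\characteristic(K)=p>0$ and let $A\in\m M$ have order $o$ and satisfy \eqref{main}. Then $A$ is $G$ $N_p(k,o)$-determined. If $K$ is separably closed and $k\ge o$, then $A$ is $G$ $N'_p(k,o)$-determined. Here
\[
N_p(k,o):=k+1+\Big\lfloor\frac{k+1-o}{p-1}\Big\rfloor,\qquad
N'_p(k,o):=k+1+\Big\lfloor\frac{k-o}{p-1}\Big\rfloor .
\]}

The number $N_2(k,o)$ is the bound of \cite{GP18}. For every odd $p$ the coefficient $2$ of $k$ drops to $p/(p-1)$. The idea of using the truncated exponential is Kerner's. What we add is the exact range in which it works (Theorem \ref{thm:filtered}), for matrices of any size, and a separate argument at the end point of that range.

In Section \ref{sec:sharp} we show that the bounds are optimal (Theorem \ref{thm:sharp}).

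\vskip 7pt
\noindent{\bf Theorem B.} {\it Let $\characteristic(K)=p>0$, $G=\mathcal G_{lr}$ and $o\ge1$. If $o>1$, let $K$ be infinite. For all sufficiently large $k$, and for all $k\ge 1$ if $o=1$, there is a $2\times p$ matrix of order $o$ which satisfies \eqref{main} and whose order of determinacy is at least $N_p'(k,o)$. If the map $a\mapsto a^p-a$ is not surjective on $K$, its order of determinacy is $N_p(k,o)$.}

\vskip 7pt
In particular, the best bound that depends only on $p$ and $k$ is exactly $\lfloor pk/(p-1)\rfloor+1$. For $o>1$ and small $k$ we determine the optimum only up to an absolute constant, see Remark \ref{rem:small}.

Section \ref{sec:converse} deals with the converse. That finite determinacy implies \eqref{main} for some $k$ was proved in \cite{GP18} for separable orbit maps, and conjectured in general in \cite{GP19} and \cite[Conjecture 3.1.16]{GLS25}. For $\mathcal G_{lr}$ over infinite fields, column matrices were treated in \cite{GP19} and $2\times 2$ matrices in \cite{PM20}. Svoray \cite{Sv26} recently proved the conjecture for $\mathcal R$ and $\mathcal G_{lr}$ over all fields, and for $\mathcal G_l$ and $\mathcal G_r$ over infinite fields. Over finite fields his result for $\mathcal G_l$ requires $s\le m-n+1$, and that for $\mathcal G_r$ requires $s\le n-m+1$. We give one proof for all cases, independent of \cite{Sv26}, and a quantitative form (Theorems \ref{thm:converse} and \ref{thm:linear}).

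\vskip 7pt
\noindent{\bf Theorem C.} {\it Let $K$ be any field and $A\in\m M$. Then $A$ is finitely $G$-determined if and only if \eqref{main} holds for some $k$. If $K$ is infinite and $A$ is $G$ $d$-determined, then \eqref{main} holds with $k=2mns(d+2)$.}

\vskip 7pt
Thus, over an infinite field, the order of determinacy and the least $k$ in \eqref{main} bound each other linearly. We do not claim that the factor $2mns$ is optimal.

\section{The tangent image and the truncated exponential}\label{sec:exp}

Write $\partial_\nu=\partial/\partial x_\nu$. Let $\g$ be the $R$-module of triples $\theta=(U,V,\xi)$ with $U\in M_{m,m}$, $V\in M_{n,n}$ and $\xi=\sum\xi_\nu\partial_\nu$, $\xi_\nu\in\m$. Here $U=0$ if $G$ has no factor $GL(m,R)$, and $V=0$ if $G$ has no factor $GL(n,R)^{op}$. A triple acts on $M$ by
\[
\theta B:=UB+BV+\xi(B).
\]
The tangent image is $\tT_A:=\tT_A(GA)=\g A$. Allowing $\xi_\nu\in R$ gives the {\it extended tangent image} $\tT^e_A$, and $\m\tT_A^e\subset\tT_A\subset\tT^e_A$. By the chain rule and the product rule (\cite[Lemma 3.1]{GP18}),
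\begin{equation}\label{equivariance}
\tT_{gA}=g\,\tT_A\quad\text{and}\quad \tT^e_{gA}=g\,\tT^e_A\qquad\text{for } g\in G.
\end{equation}

We shall need the support of $M/\tT^e_B$ for a matrix $B$ of polynomials. Let $\MM=\bar K^{m\times n}$. According to the choice of $G$, let $H$ be the trivial group, $GL_m$, $GL_n$ or $GL_m\times GL_n$ over $\bar K$, acting on $\MM$. For $C\in\MM$ let $\h C$ be the space of all $UC+CV$ with constant $U,V$, restricted as above. We call $z\in\bar K^s$ {\it critical} for $B$ if
\[
\h B(z)+\langle \partial_1B(z),\ldots,\partial_sB(z)\rangle\ne\MM .
\]
The set $Z(B)$ of critical points is the zero set of the maximal minors of the natural presentation matrix of $M/\tT_B^e$. Hence its dimension at the origin is the Krull dimension of $M/\tT^e_B$.

\begin{Lemma}\label{lem:codim}
Let the orbit $HC$ have codimension $c$ in $\MM$. The tuples in $\MM^r$ that do not span $\MM/\h C$ form a closed set, which is empty if $c=0$ and has codimension at least $r-c+1$ otherwise.
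\end{Lemma}

\begin{proof}
The stabilizer of $C$ is given by $UC=CV^{-1}$, which is linear in $(U,V^{-1})$. So it is smooth, and $\dim\MM/\h C=c$. The $c\times r$ matrices of rank less than $c$ have codimension $\max(r-c+1,0)$ if $c\ge1$.
\end{proof}

For $j\ge1$ let $G_j$ be the normal subgroup of all $g=(U,V,\phi)\in G$ for which
\[
\Delta(g):=\Big(U-I_m,\ V-I_n,\ \sum_\nu(\phi(x_\nu)-x_\nu)\partial_\nu\Big)
\]
lies in $\m^j\g$. The map $\Delta:G_j\to\m^j\g$ is bijective. An element of $\m^j\g$ maps $\m^lM$ into $\m^{l+j}M$, and $G_j$ acts trivially on $\m^lM/\m^{l+1}M$.

Now let $\characteristic(K)=p>0$ and $E(T):=\sum_{i=0}^{p-1}T^i/i!$. For $\theta=(U,V,\xi)\in\m^j\g$ define operators on square matrices by $\theta'X=UX+\xi(X)$ and $\theta''Y=YV+\xi(Y)$, and put
\[
g_\theta:=\big(E(\theta')I_m,\ E(\theta'')I_n,\ \phi\big)\in G_j,\qquad\text{where }\ \phi(x_\nu):=E(\xi)x_\nu .
\]

\begin{Proposition}\label{prop:exp} Let $j\ge 1$.
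\begin{enumerate}
\item If $\theta\in\m^j\g$ and $B\in\m^lM$, then $g_\theta B\equiv E(\theta)B\mod\m^{l+pj}M$.
\item Every element of $G_j$ is of the form $g_\theta$ with $\theta\in\m^j\g$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $y=y_1\cdots y_l$ be a product of $l$ variables. For $i<p$ the Leibniz rule gives
\[
\frac{\xi^i(y)}{i!}=\sum_{i_1+\cdots+i_l=i}\frac{\xi^{i_1}(y_1)}{i_1!}\cdots\frac{\xi^{i_l}(y_l)}{i_l!}.
\]
So $\phi(y)-E(\xi)y$ is the sum of the products of this shape with all $i_a<p$ and $\sum i_a\ge p$. These lie in $\m^{l+pj}$. By linearity and continuity, $\phi(B)\equiv E(\xi)B$ modulo $\m^{l+pj}M$.

Next, $\theta(XBY)=\theta'(X)BY+X\xi(B)Y+XB\theta''(Y)$. Hence for $i<p$
\[
\frac{\theta^iB}{i!}=\sum_{a+b+c=i}\frac{(\theta')^a I_m}{a!}\cdot\frac{\xi^bB}{b!}\cdot\frac{(\theta'')^cI_n}{c!}.
\]
Thus $E(\theta')I_m\cdot E(\xi)B\cdot E(\theta'')I_n$ differs from $E(\theta)B$ by terms with $a+b+c\ge p$, and these lie in $\m^{l+pj}M$.

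2. The components of $\Delta(g_\theta)-\theta$ arise from the powers of $\theta'$, $\theta''$ and $\xi$ with exponent at least $2$. So changing $\theta$ by an element of $\m^i\g$, $i\ge j$, changes $\Delta(g_\theta)-\theta$ by an element of $\m^{i+j}\g$. Given $g\in G_j$, the map $\theta\mapsto\Delta(g)-(\Delta(g_\theta)-\theta)$ is therefore a contraction of the complete module $\m^j\g$. Its fixed point satisfies $g_\theta=g$.
\end{proof}

\section{A determinacy bound in terms of the characteristic}\label{sec:bound}

In this section and the next, $\characteristic(K)=p>0$. We deduce Theorem A from a criterion for the groups $G_j$.

\begin{Theorem}\label{thm:filtered}
Let $0\ne A\in\m M$, $o=\order(A)$, $j\ge1$ and $N\ge0$. Consider the conditions
\[
\text{\rm (i)}\quad \m^{N+1}M\subset\m^j\,\tT_A,\qquad\qquad
\text{\rm (ii)}\quad A+\m^{N+1}M\subset G_jA .
\]
\begin{enumerate}
\item If $N+1<o+pj$, then {\rm (i)} and {\rm (ii)} are equivalent.
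\item If $N+1=o+pj$ and $K$ is separably closed, then {\rm (i)} implies {\rm (ii)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. Assume (i). Let $i\ge0$ and $B_i\in\m^{N+1+i}M$. There is a $\theta\in\m^{j+i}\g$ with $\theta A=B_i$. For $a\ge2$ we have $\theta^aA=\theta^{a-1}B_i\in\m^{N+2+i}M$. Moreover $o+p(j+i)\ge N+2+i$. By Proposition \ref{prop:exp}, the element $g_i:=g_\theta\in G_{j+i}$ satisfies $g_iA\equiv A+B_i$ modulo $\m^{N+2+i}M$. In other words,
\[
A+B_i=g_i(A+B_{i+1})\quad\text{with } B_{i+1}\in\m^{N+2+i}M .
\]
Starting from any $B_0\in\m^{N+1}M$ we get $A+B_0=g_0\cdots g_i(A+B_{i+1})$ for all $i$. The products $g_0\cdots g_i$ converge to some $g\in G_j$, and $A+B_0=gA$.

Assume (ii) and let $B\in\m^{N+1}M$. By Proposition \ref{prop:exp} we can write $A+B=g_\theta A$ with $\theta\in\m^j\g$, and then
\[
B\equiv\sum_{a=1}^{p-1}\frac{\theta^{a-1}(\theta A)}{a!}\mod \m^{N+2}M .
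\]
Since $\theta$ raises the order, the sum has the same leading form as $\theta A$. Hence $\theta A\in\m^{N+1}M$ and $B\equiv\theta A$ modulo $\m^{N+2}M$. So $\m^{N+1}M\subset\m^j\tT_A+\m^{N+2}M$, and (i) follows from Nakayama's lemma.

2. Put $W=\m^{N+1}M/\m^{N+2}M$, and let $S\subset G_j$ be the stabilizer of the class of $A$ modulo $\m^{N+1}M$. As $G_j$ acts trivially on $W$, the map
\[
\chi:S\to W,\qquad g\mapsto gA-A,
\]
is a group homomorphism. We claim that it is surjective.

By (i) there is a $K$-linear map $W\to\m^j\g$, $w\mapsto\theta_w$, such that $\theta_wA$ lies in $\m^{N+1}M$ and represents $w$. Proposition \ref{prop:exp} shows that $g_{\theta_w}\in S$. The map $F(w):=\chi(g_{\theta_w})$ is a polynomial map $W\to W$ whose linear part is the identity. So $F$ is \'etale on a Zariski neighbourhood of $0$, and the image of this neighbourhood is a non-empty open set $\Omega$. Since $K$ is separably closed, every $K$-point of $\Omega$ is the image of a $K$-point. Since $K$ is infinite, $\Omega\cap(w+\Omega)$ has a $K$-point for each $w\in W$. Hence $w$ is a difference of two values of $\chi$, which proves the claim.

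For $B\in\m^{N+1}M$ we thus find $g\in G_j$ with $g^{-1}(A+B)\in A+\m^{N+2}M$. This set lies in $G_{j+1}A$ by part 1, applied to $N+1$ and $j+1$.
\end{proof}

\begin{Theorem}\label{thm:bound}
Let $A\in\m M$ have order $o$ and satisfy \eqref{main}. Then $A$ is $G$ $N_p(k,o)$-determined. If $K$ is separably closed and $k\ge o$, then $A$ is $G$ $N_p'(k,o)$-determined.
\end{Theorem}

\begin{proof}
As $\m\tT_A\subset\m^{o+1}M$, we have $k+1\ge o$. By \eqref{main}, condition (i) of Theorem \ref{thm:filtered} holds for every $j\ge1$ with $N=k+j$. The inequality $N+1<o+pj$ then reads $(p-1)j>k+1-o$. It holds for $j=1+\lfloor(k+1-o)/(p-1)\rfloor$. If $K$ is separably closed we only need $(p-1)j\ge k+1-o$, which holds for $j=1+\lfloor(k-o)/(p-1)\rfloor$.
\end{proof}

\begin{Example}
For $f=y^8+x^8y^4+x^{23}$ in characteristic $3$ and contact equivalence, \eqref{main} holds with $k=23$, and the bound obtained in \cite[Section 1]{Gr26} is $40$. Theorem \ref{thm:bound} gives $32$, and $31$ over a separably closed field.
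\end{Example}

\section{Matrices that attain the bound}\label{sec:sharp}

Let $G=\mathcal G_{lr}$, $R=K[[x_0,\ldots,x_{p-1}]]$ and $M=M_{2,p}$. Rows and columns are numbered from $0$, indices of variables and of columns are read modulo $p$, and $E_{ij}$ denotes a matrix unit. We start from
\[
L:=\begin{pmatrix}x_0&x_1&\cdots&x_{p-2}&x_{p-1}\\ x_1&x_2&\cdots&x_{p-1}&x_0\end{pmatrix}.
\]
Since $1$ is the only $p$-th root of unity, $L$ has rank $2$ outside the line $\ell=\{x_0=\cdots=x_{p-1}\}$. Let $\p\subset R$ be the prime ideal of $\ell$.

Put $S:=\big(K[u]/(u^p-1)\big)[[t]]$ and define $\pi:R\to S$ by $x_\nu\mapsto tu^\nu$. Then $\pi(\m^l)=t^lS$ for $l\ge1$. With the row $a=(-u,1)$ and the column $b=(u^{-j-1})_{0\le j<p}$ we obtain an $R$-linear map
\[
\lambda:M\to S,\qquad B\mapsto a\,\pi(B)\,b .
\]

\begin{Lemma}\label{lem:L}
We have $a\,\pi(L)=0$, and $\ker\lambda\cap\m^lM=\m^{l-1}\tT_L$ for all $l\ge1$.
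\end{Lemma}

\begin{proof}
The $(i,j)$ entry of $\pi(L)$ is $tu^{i+j}$. So $a\pi(L)=0$, and the entries of $\pi(L)b$ are $p\,tu^{i-1}=0$. Also $\partial_\nu L=E_{0,\nu}+E_{1,\nu-1}$, so $\lambda(\partial_\nu L)=-u^{-\nu}+u^{-\nu}=0$. Thus $\tT_L\subset\ker\lambda$.

The map $\lambda$ is graded and $\tT_L$ is generated in degree $1$. It remains to see that $\lambda$ is injective on the part of degree $l\ge 1$ of $M/\tT_L$. Modulo $\tT_L$ we have
\[
x_{\nu+1}E_{1j}\equiv-x_\nu E_{0j},\qquad x_\nu E_{0,j+1}\equiv-x_\nu E_{1j}
\]
for all $\nu$ and $j$. Hence $\m M=\m E_{00}+\tT_L$, and
\[
x_\mu x_\nu E_{00}\equiv-x_\mu x_{\nu+1}E_{10}\equiv x_{\mu-1}x_{\nu+1}E_{00}.
\]
So the part of degree $l$ is spanned by the $p$ elements $x_0^{l-1}x_\nu E_{00}$. Their images $-t^lu^\nu$ are linearly independent.
\end{proof}

Let $\xi_0:=\sum_\nu \nu x_\nu\partial_\nu$, and say that a polynomial $f$ has {\it weight} $w\in\mathbb F_p$ if $\xi_0(f)=wf$. Define $\theta_0\in\g$ by
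\[
\theta_0B:=\xi_0(B)-\diag(0,1)\,B-B\,\diag(0,1,\ldots,p-1).
\]
Then $\theta_0L=0$. To raise the order to $o$ without losing this symmetry, we multiply $L$ by a $p\times p$ matrix $P$ of polynomials. We call $P$ {\it admissible} if $P\equiv x_0^{o-1}I_p$ modulo $\m^o$ and its $(i,j)$ entry has weight $j-i$. In that case
\begin{equation}\label{theta}
\theta_0(BP)=(\theta_0B)P\quad\text{for all }B\in M,
\end{equation}
and $\det P$ has the leading form $x_0^{p(o-1)}$.

\begin{Lemma}\label{lem:P}
Let $K$ be infinite or $o=1$. There is an admissible $P$ with $\support(M/\tT_{LP})\subset V(\p)$. For $o=1$ we may take $P=I_p$.
\end{Lemma}

\begin{proof}
It suffices that $Z(LP)\smallsetminus\ell$ be finite. A point where $LP$ has rank $2$ is not critical. This settles the case $o=1$. It also shows that the $x_0$-axis contains only finitely many critical points, for any admissible $P$.

Let $X\subset\bar K^p$ be the complement of $\ell$ and the $x_0$-axis. Let $\mathcal P$ be the affine space of admissible matrices over $\bar K$ of degree less than $o+2p$. Fix $z\in X$ and an index $\mu\ne0$ with $z_\mu\ne0$. Given $w\in\mathbb F_p$, choose $r$ with $o\le r<o+p$ and $\mu r\equiv w$. For $\nu\ne\mu$ choose $r_\nu$ with $0\le r_\nu<p$ and $\nu+\mu r_\nu\equiv0$. The monomials
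\[
x_\mu^r\quad\text{and}\quad x_\mu^{r+r_\nu}x_\nu\quad(\nu\ne\mu)
\]
have weight $w$. For a linear combination of them, the value at $z$ and the derivatives $\partial_\nu$ at $z$, $\nu\neq\mu$, can be prescribed at will. Since $L(z)$ has rank $2$, it follows that the affine map
\[
\mathcal P\to\MM\times\MM^{p-1},\qquad P\mapsto\big((LP)(z),\,(\partial_\nu(LP)(z))_{\nu\ne\mu}\big)
\]
is surjective.

The group $H$ has finitely many orbits on $\MM$. By Lemma \ref{lem:codim}, those $P$ for which $z$ is critical and $(LP)(z)$ lies in an orbit of codimension $c$ form a set of codimension at least $c+(p-c)=p$. Hence $\{(z,P)\in X\times\mathcal P\mid z\in Z(LP)\}$ has dimension at most $\dim\mathcal P$. Its fibres over a dense open subset of $\mathcal P$ are finite, and this subset has a $K$-point because $K$ is infinite.
\end{proof}

We fix $P$ as in Lemma \ref{lem:P}, with $P=I_p$ if $o=1$.

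\begin{Theorem}\label{thm:sharp}
Let $o\ge1$, and let $K$ be infinite if $o>1$. There is a $k_0\ge o$, equal to $1$ if $o=1$, such that for all $k\ge k_0$ the matrix
\[
A:=\big(L+x_0^{k+1-o}(x_1-x_0)E_{1,p-1}\big)\cdot P
\]
of order $o$ has the following properties.
\begin{enumerate}
\item $A$ satisfies \eqref{main}.
\item $A$ is not $(N_p'(k,o)-1)$-determined.
\item If some $c\in K$ is not of the form $y^p-y$ with $y\in K$, then $A$ is not $(N_p(k,o)-1)$-determined.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first choose $k_0$. Write $\pi(P)=t^{o-1}P'$ with $P'\equiv I_p$ modulo $t$, and put $\lambda'(B):=a\,\pi(B)\,(P')^{-1}b$. Then $\lambda'(E_{00})$ is a unit, and
\[
\lambda'(\m^lM)=t^lS\ \ (l\ge1),\qquad \lambda'(BP)=t^{o-1}\lambda(B),\qquad\lambda'(LY)=0\ \ (Y\in M_{p,p}).
\]
Together with $\xi(LP)=\xi(L)P+L\xi(P)$ and Lemma \ref{lem:L}, this gives $\tT_{LP}\subset\ker\lambda'$. The same product rule and $\det(P)LY=LP\adj(P)Y$ give $\det(P)\,\tT_L\,P\subset\tT_{LP}$.

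If $B\in\ker\lambda'$, then $B':=x_0B\adj(P)$ satisfies $B'P=x_0\det(P)B$. So $\lambda(B')=0$, and $B'\in\tT_L$ by Lemma \ref{lem:L}. Hence $\ker\lambda'/\tT_{LP}$ is annihilated by $x_0\det(P)^2\notin\p$. By Lemma \ref{lem:P} this module has finite length. By the Artin--Rees lemma there is a $k_0\ge o$ with
\begin{equation}\label{AR}
\ker\lambda'\cap\m^{k+2}M\subset\m^2\,\tT_{LP}\qquad\text{for all }k\ge k_0 .
\end{equation}
If $o=1$, we take $k_0=1$, as Lemma \ref{lem:L} permits. If $o>1$, we enlarge $k_0$ so that also $\p^{k_0}M\subset\tT_{LP}$. Now let $k\ge k_0$ and $\kappa:=k+1-o\ge1$.

\vskip 5pt
1. By \eqref{theta} we have $\theta_0A=x_0^\kappa x_1E_{1,p-1}P\in\m^{k+1}M$, and $\lambda'(\theta_0A)=t^{k+1}u$. So $\m\cdot\theta_0A$ and $\m^{k+2}M$ have the same image under $\lambda'$. Using \eqref{AR} and $A\equiv LP$ modulo $\m^{k+1}M$, we get
\[
\m^{k+2}M\subset\m\cdot\theta_0A+\m^2\tT_{LP}\subset\m\tT_A+\m^{k+3}M .
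\]
Nakayama's lemma gives \eqref{main}.

\vskip 5pt
2. and 3. For $Q\ge0$ and $c\in K$ put
\[
L':=L+\big(x_0^\kappa(x_1-x_0)+c\,x_0^{\kappa+Q+1}\big)E_{1,p-1},\qquad A':=L'P .
\]
Then $A'\equiv A$ modulo $\m^{k+Q+1}M$. We claim that if $A'$ is equivalent to $A$, then
\begin{equation}\label{AS}
w^p-t^\kappa w=c\,t^{\kappa+Q}
\end{equation}
has a solution $w\in K[[t]]$.

Let $A=U\phi(A')V$. Define $\gamma_0:R\to K[[t]]$ by $x_\nu\mapsto t$; this is $\pi$ followed by $u\mapsto 1$. The homomorphism $\gamma:=\gamma_0\circ\phi$ is surjective. As $\gamma_0(A)$ has rank at most $1$, so has $\gamma(A')$.

We show that $\gamma(\p)\subset(t^2)$. If $o=1$, write $\gamma(x_\nu)\equiv z_\nu t$ modulo $t^2$. Then $L(z)$ has rank at most $1$, so $z\in\ell$, as required. If $o>1$, we use that
\[
\mathcal T:=\tT_{LP}+\m^{k+1}M=\tT_A+\m^{k+1}M=\tT_{A'}+\m^{k+1}M .
\]
By \eqref{equivariance}, $\mathcal T=U\phi(\mathcal T)V$, and therefore $\phi(\p)^{k_0}M\subset\mathcal T$. Applying $\lambda'$ and setting $u=1$ gives $\gamma(\p)^{k_0}\subset(t^{k+1})$. Since $k\ge k_0$, again $\gamma(\p)\subset(t^2)$.

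It follows that $\gamma(x_0)$ has order $1$. After a change of the parameter we may assume $\gamma(x_0)=t$ and $\gamma(x_1)=t(1+w)$ with $w\in K[[t]]$. As $\gamma(\det P)\ne0$, the matrix $\gamma(L')$ has rank $1$. Its second row is thus $1+w$ times the first. This gives $\gamma(x_\nu)=t(1+w)^\nu$ for $0\le\nu<p$ and, from the last column,
\[
t(1+w)^p=t+t^{\kappa+1}w+c\,t^{\kappa+Q+1}.
\]
This is \eqref{AS}, and the claim is proved.

Take $Q=\lfloor(\kappa-1)/(p-1)\rfloor$ and $c=1$. Then $(p-1)Q<\kappa\le(p-1)(Q+1)$. Let $e=\order(w)$. If $e\le Q$, then $pe<\kappa+e\le\kappa+Q$, and the left side of \eqref{AS} has order $pe<\kappa+Q$. If $e>Q$, then $pe\ge\kappa+e>\kappa+Q$, and its order is too large. So \eqref{AS} has no solution, and $A$ is not $(k+Q)$-determined. This proves 2.

If $p-1$ does not divide $\kappa$, then $N_p(k,o)=N'_p(k,o)$ and 3.\ follows from 2. Otherwise let $Q=\kappa/(p-1)$, so that $\kappa+Q=pQ$, and take $c$ as in 3. As before, a solution of \eqref{AS} cannot have order less than $Q$. The coefficient $y$ of $t^Q$ in $w$ would then satisfy $y^p-y=c$. So again $A$ is not $(k+Q)$-determined.
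\end{proof}

Theorem B follows from Theorems \ref{thm:sharp} and \ref{thm:bound}. For $p=2$ and $\kappa=3$, the left side of \eqref{AS} is the curve $y^2+x^3y$, which is used in \cite{BGM12} and \cite{Gr26} to show that the bounds of characteristic $0$ can fail.

\begin{Remark}\label{rem:small}
1. Taking $\kappa=(p-1)j$ and $\kappa=(p-1)j+1$ in Theorem \ref{thm:sharp}, we see that neither of the two ranges in Theorem \ref{thm:filtered} can be extended by one.

2. Let $K$ be algebraically closed. Then $N'_p(k,o)$ exceeds the optimal bound by at most $4$, for all $k\ge o$. Indeed, in one variable, $\diag(x^o,x^{k+1})$ satisfies \eqref{main} for $\mathcal G_{lr}$ and is not $k$-determined. This suffices if $k-o\le p$. Otherwise choose $\mu\in\{k-o,k-o-1\}$ with $p\nmid\mu+1$. By \cite[Proposition 2.8]{Ng14}, the order of right determinacy of $f=x^p+x^{\mu+1}$ is $\mu+\lfloor(\mu-1)/(p-1)\rfloor$. The row $(x^o,x^of)$ satisfies \eqref{main} for $\mathcal G_l$, and the right equivalence class of the quotient of its entries is a $\mathcal G_l$-invariant. So its order of determinacy is at least $o+\mu+\lfloor(\mu-1)/(p-1)\rfloor\ge N'_p(k,o)-4$.
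\end{Remark}

\section{The converse without separability}\label{sec:converse}

Now $K$ is any field and $G$ is any of the four groups. We write $M^{(l)}=M/\m^{l+1}M$, and $G^{(l)}$, $G_1^{(l)}$ for the algebraic groups of $l$-jets of $G$, $G_1$. Recall that $T_A(GA)$ is the inverse limit of the tangent spaces to the orbits $G^{(l)}jet_l(A)$.

The first step is to pass to $\bar K$. We use two standard facts on unipotent groups (see \cite{Bor91}): their orbits in an affine variety are closed, and a smooth connected unipotent group of dimension $r$ over $\mathbb F_q$ has $q^r$ rational points. The use of closed orbits in determinacy goes back to \cite{BdPW87}. Points of jet orbits over finite fields are also counted in \cite{Sv26}.

\begin{Lemma}\label{lem:closure}
Suppose that $A$ is finitely $G$-determined, or that $\dim_KM/T_A(GA)<\infty$. Then $A$ is finitely $G$-determined over $\bar K$.
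\end{Lemma}

\begin{proof}
For $l\ge 1$ the group $G_1^{(l)}$ is smooth, connected and unipotent, and $\Gamma=G^{(l)}/G_1^{(l)}$ is a product of general linear groups which does not depend on $l$. Let $O_l$ be the $G_1^{(l)}$-orbit of $jet_l(A)$ over $\bar K$, and let $c_l$ be its codimension in $M^{(l)}$. We first show that $c_l$ is bounded.

If $\dim_KM/T_A(GA)<\infty$, the smooth varieties $G^{(l)}jet_l(A)$ have bounded codimension. The same holds if $A$ is $d$-determined and $K$ is infinite, since the closure of $G^{(l)}jet_l(A)$ then contains all $l$-jets over $\bar K$ that extend $jet_d(A)$. In both cases we conclude by $\dim O_l\ge\dim G^{(l)}jet_l(A)-\dim\Gamma$.

Let $A$ be $d$-determined and $K=\mathbb F_q$. Counting the points of $G_1^{(l)}$ and of the reduced identity component of the stabilizer, we see that the $G_1^{(l)}(K)$-orbit of $jet_l(A)$ has at most $q^{\dim O_l}$ elements. Hence, for $l\ge d$,
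\[
q^{\dim M^{(l)}-\dim M^{(d)}}\le\big|G^{(l)}(K)\,jet_l(A)\big|\le|\Gamma(K)|\cdot q^{\dim O_l},
\]
and $c_l$ is bounded in this case too.

For $l\ge i$ the preimage of $O_i$ in $M^{(l)}$ is irreducible of codimension $c_i$ and contains $O_l$. So $c_l$ is non-decreasing, hence constant for $l\ge l_0$. As $O_l$ is closed, it is the full preimage of $O_{l_0}$ for all $l\ge l_0$.

Let $B$ be a matrix over $\bar K$ with the same $l_0$-jet as $A$. The sets
\[
X_l=\{g\in G_1^{(l)}(\bar K)\mid g\,jet_l(A)=jet_l(B)\}
\]
are non-empty cosets of closed subgroups. For fixed $i$, their images in $G_1^{(i)}(\bar K)$ are therefore closed. These images decrease with $l$, so they stabilize. Hence $\varprojlim X_l$ is not empty, and $B$ is equivalent to $A$ over $\bar K$.
\end{proof}

For a polynomial matrix $A$ and $d\ge0$, let $\mathcal P$ be the affine space over $\bar K$ of all $A+C$, where the entries of $C$ involve only monomials of degree $d+1$ and $d+2$. Put
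\[
\mathcal I:=\{(z,B)\in\A^s\times\mathcal P\mid z\ne0,\ z\in Z(B)\}.
\]
If $z\ne 0$, say $z_1\ne0$, then $B(z),\partial_1B(z),\ldots,\partial_sB(z)$ can be prescribed at will by adding to $B\in\mathcal P$ a matrix
\begin{equation}\label{interp}
x_1^{d+1}\Big(C_0+\sum_\nu(x_\nu-z_\nu)C_\nu\Big),\qquad C_0,\ldots,C_s\in\MM .
\end{equation}

Like the proofs in \cite{GP19} and \cite{Sv26}, the next one compares $A$ with its perturbations. The invariant that we use is the Zariski closure of the set of $H$-orbits of the critical values.

\begin{Theorem}\label{thm:converse}
For $A\in\m M$ the following are equivalent:
\begin{enumerate}
\item $A$ is finitely $G$-determined.
\item $\dim_KM/T_A(GA)<\infty$.
\item $\dim_KM/\tT_A(GA)<\infty$, i.e.\ \eqref{main} holds for some $k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition 3 implies 1 by \cite[Theorem 3.2]{GP18}, and it implies 2 since $\tT_A\subset T_A(GA)$. Assume 1 or 2. Condition 3 is not affected by field extension or by $G$-equivalence. By Lemma \ref{lem:closure} we may thus assume that $K=\bar K$ and that $A$ is a $d$-determined matrix of polynomials.

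Suppose that $M/\tT^e_A$ has Krull dimension $\delta\ge1$. Choose a prime $\p$ in its support with $\dim R/\p=\delta$. Let $Y\subset\MM$ be the smallest closed $H$-stable subvariety such that $A$ modulo $\p$ is an $R/\p$-valued point of $Y$.

Every $B\in\mathcal P$ can be written as $U\phi(A)V$. By \eqref{equivariance}, $M/\tT^e_B$ has dimension $\delta$ and its support contains $\mathfrak q=\phi(\p)$. The pair $(B,\mathfrak q)$ defines the same variety $Y$ as $(A,\p)$. Let $Z_B\subset\A^s$ be the irreducible variety defined by $\mathfrak q\cap K[x_1,\ldots,x_s]$. It contains $0$, has dimension at least $\dim R/\mathfrak q=\delta$, and lies in $Z(B)$. Hence $\dim Z_B=\delta$. Because $B$ is polynomial, a polynomial in the entries of $B$ lies in $\mathfrak q$ if and only if it vanishes on $Z_B$. Therefore
\begin{equation}\label{Y}
Y=\overline{H\cdot B(Z_B)}\qquad\text{for every }B\in\mathcal P .
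\end{equation}

In particular $Y$ is irreducible. Let $Y^\circ$ be the dense open subset formed by the orbits of maximal dimension in $Y$, and let $c$ be the codimension of these orbits in $\MM$. By \eqref{Y}, $Y$ has codimension at least $c-\delta$. We estimate the dimension of
\[
\mathcal I_Y:=\{(z,B)\in\mathcal I\mid B(z)\in Y^\circ\}
\]
in two ways.

By \eqref{Y} and $\delta\ge1$, the fibre of $\mathcal I_Y$ over each $B\in\mathcal P$ contains a non-empty open subset of $Z_B$. So $\dim\mathcal I_Y\ge\dim\mathcal P+\delta$.

By \eqref{interp} and Lemma \ref{lem:codim}, the fibre over each $z\ne0$ is empty or has codimension at least $(c-\delta)+(s-c+1)=s+1-\delta$ in $\mathcal P$. So $\dim\mathcal I_Y\le\dim\mathcal P+\delta-1$.

This contradiction shows that $M/\tT^e_A$, and hence $M/\tT_A$, has finite length.
\end{proof}

For the quantitative version we use two facts about a proper ideal $F$ of $R$, with $K$ infinite. An element is integral over $F$ if it lies in $F\mathcal O$ for every discrete valuation ring $\mathcal O$ that dominates $R$ \cite[Theorem 6.8.3]{HS06}. And $\overline{F^s}\subset F$, by the Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS81}.

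\begin{Theorem}\label{thm:linear}
Let $K$ be infinite and let $A\in\m M$ be $G$ $d$-determined. Then $\m^kM\subset\tT^e_A$ for $k=2mns(d+2)$. In particular \eqref{main} holds for this $k$.
\end{Theorem}

\begin{proof}
We may assume that $A$ is polynomial. Suppose that $\{0\}\times\mathcal P$ lies in the closure $\overline{\mathcal I}$. Then it is properly contained in a component of $\overline{\mathcal I}$, which thus has dimension greater than $\dim\mathcal P$. The fibre of this component over $A$ has positive dimension at $0$ and lies in $Z(A)$. This contradicts Theorem \ref{thm:converse}. Since $K$ is infinite, there is therefore a $B\in\mathcal P$ defined over $K$ with $(0,B)\notin\overline{\mathcal I}$. As $B$ is equivalent to $A$, it suffices to prove $\m^kM\subset\tT_B^e$, and for this we may assume $K=\bar K$.

Let $\mathcal O$ be a discrete valuation ring dominating $R$, with valuation $v$ and uniformizer $t$. Let $z_\nu\in\mathcal O$ be the image of $x_\nu$, numbered so that $v(z_1)=v(\m)$. Put $w=(d+2)v(\m)+1$. We claim that $t^{2w-2}$ annihilates $\mathcal O\otimes_R M/\tT^e_B$.

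If not, this module has $\mathcal O/(t^{2w-1})$ as a quotient. So there is a surjective linear form $\lambda:\mathcal O^{m\times n}\to\mathcal O$ which maps $\h B(z)$ and all $\partial_\nu B(z)$ into $(t^{2w-1})$. By the Smith normal form there are bases of $\mathcal O^m$ and $\mathcal O^n$ in which $\lambda(X)=\sum_i\lambda_iX_{ii}$, where $\lambda_1=1$ and $v(\lambda_i)<w$ exactly for $i\le r$. Put $\lambda'(X)=\sum_{i\le r}\lambda_iX_{ii}$.

If $G$ contains the left multiplications, then $\lambda(E_{ij}B(z))=\lambda_iB(z)_{ji}$ shows that the first $r$ columns of $B(z)$ vanish modulo $t^w$. If $G$ contains the right multiplications, the same holds for the first $r$ rows. Let $\beta_0$ arise from $B(z)$ by setting these columns and rows to zero, and let
\[
\beta_\nu=\partial_\nu B(z)-\lambda'(\partial_\nu B(z))\,E_{11}\qquad(1\le\nu\le s).
\]
Then $\lambda'$ vanishes on $\h\beta_0$ and on $\beta_1,\ldots,\beta_s$. Moreover $\beta_0\equiv B(z)$ and $\beta_\nu\equiv\partial_\nu B(z)$ modulo $(t^w)=(tz_1^{d+2})$.

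We return to the original bases and add to $B$ a matrix \eqref{interp}, such that the sum $B'$ satisfies $B'(z)=\beta_0$ and $\partial_\nu B'(z)=\beta_\nu$. This means
\[
z_1^{d+1}C_0=\beta_0-B(z),\qquad z_1^{d+1}C_\nu+(d+1)\delta_{1\nu}z_1^dC_0=\beta_\nu-\partial_\nu B(z).
\]
So $C_0$ has entries in $tz_1\mathcal O$, and each $C_\nu$ has entries in $t\mathcal O$. Thus $(z,B')$ is an $\mathcal O$-valued point of $\A^s\times\mathcal P$ whose generic point lies in $\mathcal I$ and whose closed point is $(0,B)$. This contradicts the choice of $B$ and proves the claim.

Let $F$ be the $0$-th Fitting ideal of $M/\tT^e_B$. It annihilates this module, so we may assume $F\ne R$. By the claim, $v(F)\le mn(2w-2)=2mn(d+2)\,v(\m)$ for every $\mathcal O$. Hence $\m^{2mn(d+2)}\subset\overline F$, and so $\m^k\subset\overline{F^s}\subset F$. This gives $\m^kM\subset\tT^e_B$. Finally, $\m^{k+2}M\subset\m^2\tT^e_A\subset\m\tT_A$.
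\end{proof}

\end{document}
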